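\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sO{\mathcal{O}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of noetherian approximation]
{A short proof of absolute noetherian approximation for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

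\begin{abstract}
We give a short proof of Rydh's theorem that a quasi-compact and
quasi-separated algebraic stack is affine over a stack of finite presentation
over the integers. The proof descends a given smooth groupoid to a finitely
generated subring, and uses neither d\'evissage nor purity.
\end{abstract}

\maketitle

\section*{Introduction}

In this note we give a direct proof of the following theorem of
Rydh~\cite[Thm.~A]{Ryd23}, conjectured in~\cite[Conj.~B]{Ryd16}.

\begin{theoremalpha}\label{T:main}
For an algebraic stack $X$, these two conditions are equivalent.
\begin{enumerate}
\item The stack $X$ is quasi-compact and quasi-separated.
\item The stack $X$ admits an affine morphism to an algebraic stack $X_0$
that is finitely presented over $\ZZ$.
\end{enumerate}
\end{theoremalpha}

The case of schemes is due to Thomason and Trobaugh~\cite[App.~C]{TT90}.
Algebraic spaces were treated in~\cite{CLO12} and~\cite{Ryd15}, and the latter
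paper also covers Deligne--Mumford stacks, among others. We use none of these
cases. What we prove is that any presentation of $X$ by an affine scheme
descends.

\begin{theoremalpha}\label{T:presentation}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with a smooth
surjection $\Spec A\to X$. Every finite subset of $A$ lies in a finitely
generated subring $B\subseteq A$ for which there is a cartesian square
\[
\xymatrix{
\Spec A\ar[r]\ar[d] & \Spec B\ar[d]\\
X\ar[r] & X_B}
\]
where $X_B$ is an algebraic stack of finite presentation over $\ZZ$ and
$\Spec B\to X_B$ is smooth and surjective.
\end{theoremalpha}

The proof does not rely on any approximation theorem for sheaves. Rydh's
deduction of the completeness property~\cite[Cor.~B]{Ryd23}, which we recall,
therefore also yields a new proof of the main theorem of~\cite{Ryd16}.

\begin{corollaryalpha}
On a quasi-compact and quasi-separated algebraic stack, any quasi-coherent
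sheaf $\sF$ is a directed colimit of finitely presented sheaves, and hence the
union of its quasi-coherent subsheaves of finite type.
\end{corollaryalpha}
\begin{proof}
Take $h\colon X\to X_0$ as in Theorem~\ref{T:main}. The map $h^*h_*\sF\to\sF$
is surjective and $h_*\sF$ is a union of coherent
sheaves~\cite[Prop.~15.4]{LMB00}. So $\sF$ is a quotient of a direct sum of
finitely presented sheaves. The same applies to the kernel, so $\sF$ is the
cokernel of a map between two such sums. By quasi-compactness, each summand of
the source maps into a finite subsum of the target. Thus $\sF$ is the directed
colimit of the cokernels of the induced maps between finite subsums.
\end{proof}

\subsection*{Outline of the proof}
Let $s,t\colon R\rightrightarrows U=\Spec A$ be the groupoid of the
presentation. The morphism $s$, taken alone, is the base change of an algebraic
space $P$ over a finitely generated subring $A_0\subseteq A$. Put
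$F(M)=\Gamma(P,M\otimes_{A_0}\sO_P)$. Then $t$ is a ring homomorphism
$\rho\colon A\to F(A)$, and the task is to find finitely generated subrings $B$
that are \emph{stable}, meaning that $\rho(B)\subseteq F(B)$.

In Section~\ref{S:coaction} we choose a second finitely generated subring
$A_1\supseteq A_0$, over which the unit and the composition are defined. In
Section~\ref{S:stable} we show that if $M\subseteq A$ is a large enough
finitely generated $A_1$-\emph{module}, then
\[
B=\ZZ\bigl[\rho^{-1}(F(M))\bigr]\subseteq A
\]
is stable and finitely generated. In Section~\ref{S:descent} a routine limit
argument descends the groupoid to such a ring $B$, and $X_B$ is the quotient.

\subsection*{Relation to earlier work}
The only earlier proof of Theorem~\ref{T:main} that we know of is the one
in~\cite{Ryd23}. It factors the presentation as $U\to\pi_0(U/X)\to X$. For the
first map, it builds a $2$-category of approximations, proves that it satisfies
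descent, and constructs an adjoint to pull-back by means of Raynaud--Gruson
purity~\cite{RG71}, \cite[Thm.~6.3]{Ryd16}. For the second map, it
invokes~\cite[Thm.~7.10]{Ryd15}, which rests on \'etale
d\'evissage~\cite{Ryd11}. None of these tools is needed here. We do keep Rydh's
plan of modifying the system of subrings of $A$ until the groupoid descends,
and Section~\ref{S:descent} is a concrete form of the last step
of~\cite[\S3]{Ryd23}.

The inverse image $\rho^{-1}(F(M))$ and the proof of Lemma~\ref{L:serre} are
adapted from Serre's proof that comodules for a flat coalgebra over a
noetherian ring are locally finite~\cite[\S1.5]{Ser68}; compare
also~\cite[Prop.~15.4]{LMB00}. Rydh works instead with \emph{smallest}
submodules, following another lemma of Serre~\cite[\S6]{Ryd16}. These are
automatically of finite type, but flatness does not guarantee that they exist.
Inverse images require only flatness, but need not be of finite type
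(cf.~\cite[\S4]{Ryd23}). Our contribution is to run Serre's argument over the
pair $A_0\subseteq A_1$, before any approximation is available, and to observe
that the \emph{ring} it produces is finitely generated all the same
(Proposition~\ref{P:stable}).

\subsection*{Conventions and prerequisites}
Algebraic spaces and stacks are as in~\cite{SP}; in particular, diagonals need
not be separated. We abbreviate ``quasi-compact and quasi-separated'' to
\emph{qcqs}. A stack is quasi-separated if its diagonal is qcqs, and finitely
presented morphisms are qcqs by definition. A ring is \emph{finitely generated}
if it is so as a $\ZZ$-algebra. The proofs of Theorems~\ref{T:main}
and~\ref{T:presentation} use the following standard facts.
\begin{itemize}
\item[(S1)] Let a ring $A$ be the directed union of subrings $A_\lambda$. The
category of finitely presented algebraic spaces over $A$ is the colimit of the
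corresponding categories over the $A_\lambda$. That is, objects, morphisms and
equalities of morphisms all descend to some $A_\lambda$. An object that becomes
smooth over $A$ becomes smooth over some $A_\lambda$
\cite[Tags 07SK, 0CN2]{SP}.
\item[(S2)] On a qcqs algebraic space, global sections of quasi-coherent
sheaves commute with directed colimits. Direct images of quasi-coherent sheaves
along a qcqs morphism of algebraic spaces are quasi-coherent and commute with
flat base change \cite[Tags 073E, 03M9, 073K]{SP}.
\item[(S3)] If $U\to X$ is a smooth surjection from a scheme to an algebraic
stack, then $R=U\times_XU\rightrightarrows U$ is a smooth groupoid in algebraic
spaces and $X=[U/R]$. Conversely, the quotient of any such groupoid is an
algebraic stack, $U\to[U/R]$ is a smooth surjection, and
$R=U\times_{[U/R]}U$ \cite[Tags 04T5, 04TK]{SP}.
\end{itemize}


\section{The coaction of a presentation}\label{S:coaction}

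Fix a qcqs algebraic stack $X$ and a smooth surjection $U=\Spec A\to X$. In
this section we equip $A$ with a structure resembling that of a comodule.

Let $R=U\times_XU$, with source $s$, target $t$, unit $e$ and inverse $i$. Let
$Q=R\times_{t,U,s}R$ and let $c\colon Q\to R$ be the composition, so that
\[
se=te=\id_U,\qquad sc=s\,\pr_1,\qquad tc=t\,\pr_2.
\]
We regard $R$ and $Q$ as spaces over $U$ via $s$ and $s\,\pr_1$. Then $e$ and
$c$ are $U$-morphisms.

\subsection*{A model of the source}
The morphism $R\to U\times U$ is a base change of the diagonal of $X$. Hence
$R$ is qcqs and the smooth morphism $s$ is finitely presented. By (S1), there
are a finitely generated subring $A_0\subseteq A$, a smooth and finitely
presented algebraic space $P$ over $U_0=\Spec A_0$, and an identification
\[
R=U\times_{U_0}P
\]
under which $s$ is the first projection. For any ring $B$ with
$A_0\subseteq B\subseteq A$, we put $U_B=\Spec B$ and $R_B=U_B\times_{U_0}P$.

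For an $A_0$-module $M$, let
\[
F(M)=\Gamma(P,M\otimes_{A_0}\sO_P).
\]
The functor $F$ is left exact, because $P$ is flat over $U_0$, and it commutes
with directed colimits by (S2). If $T$ is a qcqs algebraic space over $U_0$ and
$\sG$ is a quasi-coherent sheaf on $T$, then flat base change along $P\to U_0$
gives
\begin{equation}\label{E:bc}
F\bigl(\Gamma(T,\sG)\bigr)=\Gamma(T\times_{U_0}P,\pr_1^*\sG),
\end{equation}
naturally in the pair $(T,\sG)$. In particular, $F(A)=\Gamma(R,\sO_R)$, so $t$
defines a ring homomorphism
\[
\rho=t^*\colon A\to F(A).
\]
For an $A_0$-submodule $M\subseteq A$, we view $F(M)$ as a subgroup of $F(A)$.
If $B\supseteq A_0$ is a subring of $A$, then $F(B)=\Gamma(R_B,\sO_{R_B})$ is a
subring of $F(A)$.

\subsection*{Models of the unit and the composition}
The ring $F(A)$ is the directed union of the subrings $F(B)$ with $B$ finitely
generated. As $A_0$ is finitely generated, we can choose a finitely generated
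ring $A_1$ with $A_0\subseteq A_1\subseteq A$ and
\[
\rho(A_0)\subseteq F(A_1).
\]
Write $U_1=U_{A_1}$ and $R_1=R_{A_1}$. The homomorphism
$\rho\colon A_0\to F(A_1)$ defines a morphism $t_1\colon R_1\to U_0$ through
which $R\xrightarrow{t}U\to U_0$ factors. Let $Q_1=R_1\times_{t_1,U_0}P$. This
is a finitely presented space over $U_1$ via its first factor, and
\[
Q=R\times_{t,U}(U\times_{U_0}P)=R\times_{R_1}Q_1=U\times_{U_1}Q_1.
\]
Enlarging $A_1$ replaces $R_1$ and $Q_1$ with their base changes. By (S1), we
may therefore assume that $e$ and $c$ are the base changes of $U_1$-morphisms
\[
e_1\colon U_1\to R_1,\qquad c_1\colon Q_1\to R_1.
\]
We impose no axioms on $e_1$ and $c_1$. The rings $A_0$ and $A_1$ are now
fixed.

Let $M$ be an $A_1$-module. By~\eqref{E:bc} for $T=U_1$, we have
$F(M)=\Gamma(R_1,M\otimes_{A_1}\sO_{R_1})$, which is a module over $F(A_1)$.
We write $F(M)_\rho$ for this group with $A_0$ acting through
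$\rho\colon A_0\to F(A_1)$. The map $\rho\colon A\to F(A)_\rho$ is then
$A_0$-linear, so it induces a map $F(\rho)\colon F(A)\to F(F(A)_\rho)$.

\begin{lemma}\label{L:coaction}
There are additive maps
\[
\epsilon_M\colon F(M)\to M,\qquad
\delta_M\colon F(M)\to F\bigl(F(M)_\rho\bigr),
\]
natural in the $A_1$-module $M$, such that $\epsilon_A\circ\rho=\id_A$ and
$\delta_A\circ\rho=F(\rho)\circ\rho$.
\end{lemma}
\begin{proof}
Formula~\eqref{E:bc}, applied to $t_1\colon R_1\to U_0$, gives
\[
F\bigl(F(M)_\rho\bigr)=\Gamma(Q_1,M\otimes_{A_1}\sO_{Q_1}).
\]
Since $e_1$ and $c_1$ are $U_1$-morphisms, we can define $\epsilon_M$ and
$\delta_M$ as pull-back of sections along $e_1$ and $c_1$.

For $M=A$, we have $F(F(A)_\rho)=\Gamma(Q,\sO_Q)$, $\epsilon_A=e^*$ and
$\delta_A=c^*$. By the naturality of~\eqref{E:bc}, the map $F(\rho)$ is
pull-back along $t\times\id_P\colon R\times_{U_0}P\to U\times_{U_0}P$, where
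$R$ lies over $U_0$ via $t$. This morphism is $\pr_2\colon Q\to R$. The two
identities thus follow from $te=\id_U$ and $tc=t\,\pr_2$.
\end{proof}


\section{Stable subrings}\label{S:stable}

In this section we find arbitrarily large finitely generated subrings of $A$
over which both $s$ and $t$ are defined.

\begin{definition}
A subring $B\subseteq A$ is \emph{stable} if $A_0\subseteq B$ and
$\rho(B)\subseteq F(B)$.
\end{definition}

\begin{lemma}\label{L:serre}
Let $M\subseteq A$ be an $A_1$-submodule and let $N=\rho^{-1}(F(M))$. Then $N$
is an $A_0$-submodule of $M$ and $\rho(N)\subseteq F(N)$.
\end{lemma}
\begin{proof}
By definition, $N$ is the inverse image of the submodule $F(M)_\rho$ under the
$A_0$-linear map $\rho\colon A\to F(A)_\rho$. So $N$ is an $A_0$-submodule of
$A$. Since $F$ is left exact, $F(N)$ is the inverse image of $F(F(M)_\rho)$
under $F(\rho)\colon F(A)\to F(F(A)_\rho)$.

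Let $a\in N$, so that $\rho(a)\in F(M)$. Lemma~\ref{L:coaction}, with
naturality applied to the inclusion $M\subseteq A$, gives
\[
a=\epsilon_A(\rho(a))\in M
\qquad\text{and}\qquad
F(\rho)(\rho(a))=\delta_A(\rho(a))\in F\bigl(F(M)_\rho\bigr).
\]
The first relation shows that $N\subseteq M$, and the second that
$\rho(a)\in F(N)$.
\end{proof}

\begin{proposition}\label{P:stable}
Every finite subset $S\subseteq A$ lies in a finitely generated stable subring.
\end{proposition}
\begin{proof}
Enlarge $S$ so that it contains generators of the ring $A_1$. Since $F$
commutes with directed colimits, there is a finitely generated $A_1$-submodule
$M\subseteq A$ with $\rho(S)\subseteq F(M)$. Let $N=\rho^{-1}(F(M))$ and let
$B\subseteq A$ be the subring generated by $N$. Then $S\subseteq N$, and hence
$A_1\subseteq B$.

By Lemma~\ref{L:serre}, we have $\rho(N)\subseteq F(N)\subseteq F(B)$. As
$\rho$ is a ring homomorphism and $F(B)$ is a subring of $F(A)$, it follows
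that $B$ is stable.

Let $A_1N\subseteq A$ be the $A_1$-submodule generated by $N$. Since $B$
contains $A_1$, we have $N\subseteq A_1N\subseteq B$, so $A_1N$ generates $B$
as an $A_1$-algebra. On the other hand, $A_1N\subseteq M$ by
Lemma~\ref{L:serre}. As $A_1$ is noetherian, $A_1N$ is a finitely generated
$A_1$-module. Thus $B$ is finitely generated over $A_1$, and hence over $\ZZ$.
\end{proof}


\section{Descent of the groupoid}\label{S:descent}

Let $\Lambda$ be the set of finitely generated stable subrings of $A$. By
Proposition~\ref{P:stable}, it is directed and its union is $A$. In this
section we descend the groupoid to a member of $\Lambda$.

For $B\in\Lambda\cup\{A\}$, let $s\colon R_B\to U_B$ be the projection and let
$t\colon R_B\to U_B$ be the morphism given by $\rho\colon B\to F(B)$. Both
commute with the transition maps $R_{B'}\to R_B$ and $U_{B'}\to U_B$ for
$B\subseteq B'$. Define the space of $n$ composable arrows by $R_B^{(0)}=U_B$
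and
\[
R_B^{(n+1)}=R_B^{(n)}\times_{U_B,s}R_B=R_B^{(n)}\times_{U_0}P,
\]
where the fiber products are formed using the target of the last arrow (the
identity of $U_B$ if $n=0$). Now regard $R_B^{(n)}$ as a space over $U_B$ via
the source of the first arrow. By induction on $n$, the displayed formula shows
that $R_B^{(n)}\to U_B$ is smooth and finitely presented, and that
$R_{B'}^{(n)}=U_{B'}\times_{U_B}R_B^{(n)}$ for $B\subseteq B'$. We write
$R^{(n)}=R_A^{(n)}$.

\begin{lemma}\label{L:limit}
Let $n\geq0$.
\begin{enumerate}
\item For $B\in\Lambda$, two morphisms from $R_B^{(n)}$ to an affine scheme
are equal if they agree on $R^{(n)}$.
\item The map $\varinjlim_{B\in\Lambda}\Hom(R_B^{(n)},P)\to\Hom(R^{(n)},P)$ is
bijective, where morphisms are taken over $\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R_B^{(n)}$ is flat over $B$ and $B\to A$ is injective, pull-back of
functions from $R_B^{(n)}$ to $R^{(n)}$ is injective. This gives (i). A
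morphism $R_B^{(n)}\to P$ is the same as a $U_B$-morphism
$R_B^{(n)}\to U_B\times_{\Spec\ZZ}P$. Both spaces are finitely presented over
$U_B$, so (ii) follows from (S1).
\end{proof}

\begin{proposition}\label{P:groupoid}
For all sufficiently large $B\in\Lambda$, the morphisms
$s,t\colon R_B\rightrightarrows U_B$ are the source and target of a smooth
groupoid such that $(U,R)\to(U_B,R_B)$ is a morphism of groupoids.
\end{proposition}
\begin{proof}
A morphism to $R_B=U_B\times_{U_0}P$ consists of a $U_B$-component and a
$P$-component that agree over $U_0$. Consider
\[
e\colon R^{(0)}\to R,\qquad i\colon R^{(1)}\to R,\qquad c\colon R^{(2)}\to R.
\]
Their $U$-components are $\id$, $t$ and $s\,\pr_1$, and these are defined for
every $B\in\Lambda$. By Lemma~\ref{L:limit}(ii), their $P$-components descend
to some member of $\Lambda$. Fix such descents, and use their composites with
the transition maps for all larger $B$. The two components agree over $U_0$ by
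Lemma~\ref{L:limit}(i). For all large $B$, we thus obtain morphisms $e$, $i$,
$c$ from $R_B^{(0)}$, $R_B^{(1)}$, $R_B^{(2)}$ to $R_B$. They commute with the
transition maps, and for $B=A$ they are the given ones.

The identities
\[
se=te=\id,\qquad si=t,\qquad ti=s,\qquad sc=s\,\pr_1,\qquad tc=t\,\pr_2
\]
hold by Lemma~\ref{L:limit}(i). Consequently, both sides of each remaining
axiom
\begin{gather*}
c\circ(c\times\id)=c\circ(\id\times c),\qquad
c\circ(es,\id)=\id=c\circ(\id,et),\\
c\circ(\id,i)=es,\qquad c\circ(i,\id)=et
\end{gather*}
are well-defined morphisms $R_B^{(n)}\to R_B$, with $n=3$ or $n=1$. They
commute with the transition maps and agree for $B=A$. Their $U_B$-components
are therefore equal by Lemma~\ref{L:limit}(i), and their $P$-components are
equal for large $B$ by Lemma~\ref{L:limit}(ii). So we have a groupoid for all
large $B$. Its source $s$ is smooth. So is $t=si$, because the inverse map of a
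groupoid is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:presentation}]
Choose $B\in\Lambda$ as in Proposition~\ref{P:groupoid} and containing the
given finite subset. By (S3), $X_B=[U_B/R_B]$ is an algebraic stack and
$U_B\to X_B$ is a smooth surjection. Hence $X_B$ is quasi-compact and locally
of finite presentation over $\ZZ$. Its diagonal pulls back, along the smooth
covering $U_B\times U_B\to X_B\times X_B$, to the qcqs morphism
$R_B\to U_B\times U_B$. Thus $X_B$ is of finite presentation over $\ZZ$.

The morphism of groupoids induces a morphism $X=[U/R]\to X_B$ and an
$X$-morphism $j\colon U\to X\times_{X_B}U_B$. The base change of $j$ along the
smooth covering $U\to X$ is the canonical map
\[
R=U\times_XU\longrightarrow U\times_{X_B}U_B=U\times_{U_B,s}R_B.
\]
This is an isomorphism by the definition of $R_B$. Hence so is $j$, which means
that the square is cartesian.
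\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Affine morphisms and finitely presented morphisms are qcqs, so (ii) implies
(i). If (i) holds, then $X$ admits a smooth surjection from an affine scheme
$\Spec A$. Take $X_0=X_B$ as in Theorem~\ref{T:presentation}. The morphism
$X\to X_B$ is affine, since its base change along the smooth covering
$\Spec B\to X_B$ is $\Spec A\to\Spec B$.
\end{proof}

\begin{remark}
The groupoids constructed in Proposition~\ref{P:groupoid} are compatible as $B$
grows, and the argument for $j$ shows that
$U_{B'}=X_{B'}\times_{X_B}U_B$ for $B\subseteq B'$. So the $X_B$ form an
inverse system with affine transition maps. Its limit is $X$, as one sees after
pulling back to one of the $U_B$.
\end{remark}


\end{document}
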